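\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prefix}{\preccurlyeq}
\newcommand{\push}{\textsc{push}}
\newcommand{\pop}{\textsc{pop}}
\DeclareMathOperator{\TC}{TC}

\title{Interactive Communication with Unknown Noise Rate,\\ without a Private Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties wish to carry out an $L$-bit protocol while an adversary flips $T$ bits, where $T$ is finite but otherwise unknown. Dani, Hayes, Movahedi, Saia and Young achieve this with $L+O(\sqrt{L(T+1)\log L}+T)$ bits, provided that the adversary never sees the channel. Later algorithms for bit flips keep this assumption, since the task is impossible against an adversary who sees each bit before deciding whether to flip it.

We show that a delay of one step is enough. Against an adaptive adversary who knows both inputs, all earlier transmissions and all earlier coin tosses, our algorithm sends $L+O(\sqrt{L(T+\log L)}+T)$ bits. It uses no shared key and no computational assumption.

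More generally, let the adversary see the current bit too, except with probability $\gamma$. For error probability $2^{-k}\le 1/L$, our overhead is $O(\sqrt{LT}+\sqrt{(L\log L)/\gamma}+(T+k)/\gamma)$, and we prove that $\Omega((T+k)/\gamma)$ extra channel steps are necessary. So unknown noise can be tolerated exactly when $\gamma>0$, and in $(1+o(1))L$ steps exactly when $T+k=o(\gamma L)$.
\end{abstract}

\section{Introduction}

How much must be kept from an adversary who may flip any number of bits? Dani, Hayes, Movahedi, Saia and Young~\cite{DHMSY} gave the first interactive coding scheme that needs no bound on the number $T$ of flips. It simulates an $L$-bit protocol with error probability $1/(L\log L)$ and, if successful, sends
\begin{equation}\label{eq:old}
L+O\bigl(\sqrt{L(T+1)\log L}+T\bigr)
\end{equation}
bits in expectation. Their channel is private: the adversary never observes it. They justify this by a man-in-the-middle attack, which defeats every algorithm when the adversary observes everything.

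That attack needs to know each bit \emph{while it is in transit}. We show that this is the only obstacle. Nothing has to stay secret for longer than one channel step, and even that is needed only in a small random fraction of the steps. We also improve the bound~\eqref{eq:old}.

\paragraph{Problem Overview}
Alice and Bob must both output the transcript of an $L$-bit protocol $\pi$ and terminate. The adversary is computationally unbounded and adaptive. It knows the inputs and the entire past, including the parties' coin tosses. Each step is independently \emph{hidden} with probability $\gamma$. In all other steps, the adversary also sees the current bit before acting.

Thus $\gamma=1$ is a public channel observed with a delay of one step, which already gives the adversary more power than a private channel does. The impossible case is $\gamma=0$. The \emph{cost} of an execution is the larger of the number of steps until both parties have terminated and the total number of bits they send.

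\paragraph{Our Results}
All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and logarithms are binary.

\begin{theorem}\label{thm:main}
Let $L\ge4$, $0<\gamma\le1$ and $k\ge\log L$. Against any adversary that makes a finite but unknown number $T$ of flips, Algorithm~3 has the following properties.
\begin{enumerate}
\item With probability at least $1-2^{-k}$ it \emph{succeeds}, meaning that both parties terminate with the correct transcript at cost $O(L+(T+k)/\gamma)$.
\item With probability at least $1-2^{-k}-L^{-2}$ it succeeds at cost
\begin{equation}\label{eq:main}
L+O\left(\sqrt{LT}+\sqrt{\frac{L\log L}{\gamma}}+\frac{T+k}{\gamma}\right).
\end{equation}
\end{enumerate}
Here $T$ may depend on the execution. If $T$ is instead a fixed bound on the number of flips, then \eqref{eq:main} also bounds the expected cost conditioned on success.
\end{theorem}

For constant $\gamma$ and $k=\sqrt{L\log L}$, the cost is
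\[
L+O\bigl(\sqrt{L(T+\log L)}+T\bigr).
\]
This overhead is never of larger order than that in~\eqref{eq:old}, and it is smaller by a factor of order $\sqrt{\log L}$ when $\log L\le T\le L$. The error probability falls to $2^{-\sqrt{L\log L}}$, and the private channel is gone. The last term of~\eqref{eq:main} is optimal in all of its parameters.

\begin{theorem}\label{thm:lower}
Let $L\ge4$, $0<\gamma\le1$, $k\ge8$, and let $\pi$ be the protocol in which Alice sends her $L$-bit input. Consider an algorithm in which Bob gives a wrong output with probability at most $2^{-k}$, for every input and every adversary making finitely many flips. For each integer $T\ge0$, there are an input and an adversary making at most $T$ flips such that, with probability at least $1/2$, Bob runs for $L+\Omega((T+k)/\gamma)$ steps.
\end{theorem}

Hence for $k\ge\max(8,\log L)$ the optimal number of steps is $\Theta(L+(T+k)/\gamma)$, and it is $(1+o(1))L$ if and only if $T+k=o(\gamma L)$. We do not prove that the two square-root terms are necessary, although the first matches a conjecture of Haeupler (see Section~\ref{sec:remarks}). We measure communication only: our codes come from the probabilistic method and are decoded by exhaustive search.

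\subsection{Related Work}

Schulman~\cite{Sch} showed that a known constant fraction of errors can be tolerated at constant rate. Kol and Raz~\cite{KR} began the study of rates close to $1$. For a known noise rate $\epsilon$, Haeupler~\cite{Hae} obtained rate $1-O(\sqrt{\epsilon})$ against oblivious noise and $1-O(\sqrt{\epsilon\log\log(1/\epsilon)})$ against an adversary who watches the channel.

The closest works to ours are~\cite{DHMSY} and that of Fargion, Gelles and Gupta~\cite{FGG}. The latter gives a computationally efficient scheme with cost $O(L+T)$ and error probability $2^{-\Omega(L)}$, for noise that is independent of the parties' coins. Theorem~\ref{thm:main} with $k=L$ gives these bounds against our adaptive adversary, for every constant $\gamma$. Aggarwal, Dani, Hayes and Saia treat one-way messages~\cite{ADHS1} and networks~\cite{ADHS2}, again over private channels. Gelles and Iyer~\cite{GI} need no privacy, but their noise consists of erasures.

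Adversaries with a delayed or imperfect view have been studied in one-way communication. Dey, Jaggi, Langberg and Sarwate~\cite{DJLS} showed that one bit of delay raises the capacity against a bounded number of erasures. Authentication without keys against a noisy observer is treated in~\cite{BBK,GBK}, where the receiver is allowed to reject. Our way of authenticating short messages adapts the integrity codes of \v{C}agalj et al.~\cite{Icodes}, which rest on the fact that an unpredictable signal cannot be cancelled.

From~\cite{DHMSY} we take three ideas: blocks that shrink as errors accumulate, iterations of growing length, and counting alternations to detect that the other party has left.

\subsection{Formal Model}

The protocol $\pi$ is deterministic; any coins it uses are treated as inputs. The sender of each of its $L$ bits is arbitrary but known in advance. Speaking orders that depend on the transcript are treated in Section~\ref{sec:remarks}. The parties know $L$, $\gamma$ and $k$. They have a common clock and no shared randomness.

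\paragraph{Channel Steps}
A step proceeds as follows.
\begin{enumerate}
\item Each party may toss coins, and then either sends a bit or listens. The adversary learns who is sending.
\item Independently of everything so far, the step is hidden with probability $\gamma$ and \emph{exposed} otherwise. The adversary learns which. In an exposed step it also learns the new coins and bits.
\item The adversary decides whether to flip. A listener receives the sender's bit, flipped or not. A sender receives nothing.
\item Everything that happened in the step is revealed to the adversary.
\end{enumerate}
A \emph{fresh} bit is a fair coin tossed in the step in which it is sent.

\paragraph{Silence on the Channel}
We keep the rule of~\cite{DHMSY}. In a maximal run of steps with no sender, the adversary picks the first received value at no charge. Each later change of that value counts as one flip.

\subsection{Overview of Our Result}

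\paragraph{Challenges}
The first challenge is forgery. Earlier algorithms use codes that detect an error pattern chosen independently of the codeword, and our adversary is not so restricted. However, it cannot reliably turn fresh bits into zeros. We therefore encode a message by \emph{which positions are not random}.

The second challenge is to compare transcripts with $O(1)$ extra steps per block, when the adversary knows every hash function already chosen. We use deterministic labels of logarithmic length, and normally do not send them. A label only determines \emph{where} a party inserts a few fresh bits into the ongoing conversation. If the labels differ, one party takes such a bit for a bit of $\pi$, and a parity check notices.

The third challenge is to agree on the block length. Jamming an authenticated message is cheap when $\gamma$ is small, so a jammed message must cost us only its own length. We repeat such messages until they arrive. We then resume work on a start signal that can be forged, but only at a high price and with no harm to correctness.

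\subsection{Paper Organization}

Sections~\ref{sec:balg} and~\ref{sec:bana} present and analyze an algorithm that runs for at most $2L$ steps and loses little time when $T$ is small. Sections~\ref{sec:ualg} and~\ref{sec:uana} add termination and handle every finite $T$. Section~\ref{sec:remarks} contains the lower bound and some extensions, and Section~\ref{sec:conc} lists open problems.

\section{Bounded $T$ - Algorithm}\label{sec:balg}

\subsection{Overview, Notation and Definitions}

Extend $\pi$ indefinitely by zeros sent by Alice. Time is divided into \emph{frames}. In each frame the parties agree on their progress and on a block length (Algorithm~2). They then run a number of \emph{rounds}, each of which tries to simulate one block of $\pi$ (Algorithm~1).

A party that completes a block forms an \emph{entry}. This consists of the step at which the round began, the party's label for the round (defined below), and the block as that party saw it. A \emph{log} is a sequence of entries, and it \emph{spells} the concatenation of their blocks. We write $|V|$ for the number of bits spelled by $V$, and $V\prefix A$ if $V$ is an initial segment of $A$.

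For moves $c_1,\dots,c_i\in\{\push,\pop\}$, let $J(c_1,\dots,c_i)$ be the set of indices left on an initially empty stack. Here $c_j=\push$ pushes $j$, and $c_j=\pop$ removes the top index if there is one. Vectors and matrices are over $\mathbb F_2$.

\subsection{Helper Functions}

\paragraph{Fingerprinting}
A string of at most $N$ bits has a random \emph{fingerprint} of $O(\log(N/\delta))$ bits that matches any other fixed string of at most $N$ bits with probability at most $\delta$. For instance, append a leading coefficient $1$, view the string as a polynomial over a field of size at least $N/\delta$, and give a random point together with the value there.

We quote two published results. The first is the noisy binary search of Feige, Raghavan, Peleg and Upfal (see also~\cite{BBCR}), with public coins removed by Newman's theorem.

\begin{theorem}[\cite{FRPU,New}]\label{thm:lcp}
Two parties holding strings of at most $N$ bits can find the length of their longest common prefix over a noiseless channel, with error probability $\delta$, using private coins and $O(\log(N/\delta))$ bits.
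\end{theorem}

\begin{theorem}[\cite{Sch,BR}]\label{thm:sch}
There is a constant $0<\alpha\le1/40$ such that, for every $s$, every deterministic protocol of at most $\alpha s$ bits has a deterministic $s$-step binary simulation with a fixed speaking order. Both parties obtain the correct transcript whenever at most $\alpha s$ bits are flipped.
\end{theorem}

\paragraph{Seals}
Fix a length $s$ with $\kappa=\lfloor\gamma s/400\rfloor\ge1$. Choose sets $S_\mu\subseteq\{1,\dots,s\}$, for $\mu\in\{0,1\}^\kappa$, with $|S_{\mu'}\setminus S_\mu|\ge s/8$ whenever $\mu\ne\mu'$. They exist because, by Hoeffding's inequality, random sets fail with probability at most $4^\kappa e^{-s/32}<1$. In particular, each $S_\mu$ and its complement have at least $s/8$ elements.

To \emph{seal} $\mu$, a party sends $s$ bits: zeros on $S_\mu$ and fresh bits elsewhere. Shorter messages are padded. To send \emph{noise}, it sends $s$ fresh bits.

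A message $\mu$ \emph{fits} a received word if the word has fewer than $\gamma s/40$ ones on $S_\mu$. The receiver \emph{accepts} $\mu$ if it is the only message that fits. The word is \emph{quiet} if fewer than $\gamma s/40$ of its bits differ from their predecessors.

\begin{lemma}\label{lem:seal}
Suppose one party seals $\mu$ or sends noise, while the other listens. Conditioned on any past, the following hold with probability at least $1-2^{-\kappa}$.
\begin{enumerate}
\item No message that was not sent is accepted, and the word is not quiet.
\item If $\mu$ was sent and fewer than $\gamma s/40$ bits were flipped, then $\mu$ is accepted.
\end{enumerate}
\end{lemma}

\begin{proof}
A fresh bit sent in a hidden step is received as a uniform bit, whatever the adversary does. So, given the past, a fresh bit is received as either prescribed value with probability at least $\gamma/2$.

For an unsent message $\mu'$, the set $S_{\mu'}$ carries at least $s/8$ fresh bits. Also, at least $s/8-1\ge s/9$ fresh bits have a predecessor in the word. Hence the number of ones on $S_{\mu'}$ and the number of alternations each stochastically dominate a binomial variable of mean at least $\gamma s/18$. By the Chernoff bound, each is below $\gamma s/40$ with probability at most $e^{-\gamma s/144}\le2^{-4\kappa}$.

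So, except with probability $(2^\kappa+1)2^{-4\kappa}\le2^{-\kappa}$, no unsent message fits and the word is not quiet. Under the hypothesis of (2), $\mu$ always fits.
\end{proof}

\paragraph{Tree Codes}
We use Schulman's tree codes~\cite{Sch} in the following standard form.

\begin{lemma}\label{lem:tree}
For all $a,m\ge1$ there is a map $\TC_a$, from sequences of at most $m$ symbols of $a$ bits to labels of $2a+6$ bits, with these properties.
\begin{enumerate}
\item Sequences that differ only in their last symbol have different labels.
\item Suppose the labels of the $m$ prefixes of $w=(w_1,\dots,w_m)$ are recorded, at most $\beta$ of them wrongly. \emph{Decode} the first $i$ records to a sequence $\hat w^{(i)}$ whose prefix labels disagree with as few of them as possible. Then $\hat w^{(i)}\ne w_{\le i}$ for at most $4\beta$ values of $i$, and $\hat w^{(m)}$ agrees with $w$ in the first $m-4\beta$ symbols.
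\end{enumerate}
\end{lemma}

\begin{proof}
Put $\TC_a(w_1,\dots,w_i)=\sum_jG_{i-j}w_j$ for independent uniform matrices $G_0,G_1,\dots$. If $w_1\ne0$, the first $\ell$ prefix labels are independent and uniform. More than half of them vanish with probability at most $2^\ell2^{-(a+3)\ell}$. The sum over the at most $2^{a\ell}$ sequences, and over $\ell$, is at most $1/3$. By linearity, we can thus fix the matrices so that sequences first differing at $j$ have different labels on at least half of every interval $[j,i]$. This gives (1).

If $\hat w^{(i)}$ first differs from $w$ at $j$, then at least a quarter of the records in $[j,i]$ are wrong. Hence $i-j+1\le4\beta$. Choosing such intervals greedily from the right covers all wrongly decoded $i$ by disjoint intervals, whose total length is at most $4\beta$.
\end{proof}

\paragraph{Digests}
Let $r$ be the block length and put $a=4\lceil\log(33r)\rceil$. We need a deterministic checksum of a stack of blocks that seldom misses a sparse error. The construction is in the spirit of the systematic tree codes of~\cite{GHKRW}.

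\begin{lemma}\label{lem:digest}
There are $a\times r$ matrices $M_1,\dots,M_m$ with the following property. Let $\ell\le m$, let $c_1,\dots,c_{\ell-1}$ be moves, and let $e_0\ne0,e_1,\dots,e_{\ell-1}\in\mathbb F_2^r$ have total Hamming weight at most $\ell$. Then at most $\ell/4$ of the following vectors are zero:
\[
M_te_0+\sum_{j\in J(c_1,\dots,c_{t-1})}M_{t-j}e_j,\qquad t=1,\dots,\ell .
\]
\end{lemma}

\begin{proof}
Choose the matrices at random. The $t$-th vector is $M_te_0$ plus a function of $M_1,\dots,M_{t-1}$, so the vectors are independent and uniform. More than $\ell/4$ vanish with probability at most $2^\ell(33r)^{-\ell}$. There are at most $2^\ell$ choices of moves and at most $(er)^\ell$ choices of the $e_j$. The total failure probability is at most $\sum_{\ell\ge1}(4e/33)^\ell<1$.
\end{proof}

\paragraph{The Label Test}
Let $D=\lceil\sqrt r\rceil$. Fix a constant $r_0$ such that $2a+6\le9\log r\le r-720D$ for all $r\ge r_0$. A label of $\TC_a$ can then be written as $18$ digits in $\{1,\dots,D\}$. The test compares Alice's label with Bob's while they simulate the next $720D$ bits of $\pi$.

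These bits are split into $360$ \emph{segments} of $2D$ bits. Each digit has $20$ segments, ten \emph{assigned} to Alice and ten to Bob. The \emph{owner} of a segment is the party that sends more of its bits in $\pi$, or Alice in a tie. A party whose digit is $g$ uses the \emph{index} $g$ if the segment is assigned to its owner, and the index $D+1-g$ otherwise.

A party with index $p$ runs the segment as in $\pi$, but inserts one spare step just after the owner's $p$-th bit. In its spare step the owner sends a fresh bit. In its own spare step the other party listens and discards the result. After these $2D+1$ steps, Alice sends the parity of her $2D$ protocol bits, sent and received, and Bob compares it with his own.

The test \emph{passes} if all $360$ comparisons agree. It uses $720$ extra steps.

\begin{lemma}\label{lem:test}
Suppose the parties begin the test together, from transcripts of equal length. If their labels are equal, they follow the same schedule. If their labels differ, then conditioned on any past, the probability that the test contains no flip and passes is at most $2^{-10}$.
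\end{lemma}

\begin{proof}
The parties agree on the speaking order, and so on the owners. This gives the first claim. If the labels differ, take a digit in which they differ. In each of its ten segments assigned to the party with the larger digit, the owner has the larger index.

Consider such a segment. Let the owner's spare step follow protocol position $q$, so that it is step $q+1$. The other party's spare step is already over. In step $q+1$ that party is therefore at position $q$, which is one of the owner's bits. So it listens and, absent a flip, takes the fresh bit $\rho$ for a protocol bit.

After this step the two schedules coincide, and without flips the parties see identical bits. Their parities then differ by $\rho$ plus a quantity determined before $\rho$ was tossed. This is so whatever was received in earlier silent steps. Thus each of the ten segments is flip-free and passes with conditional probability at most $1/2$.
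\end{proof}

\subsection{Algorithm Overview}

In Algorithm~1, Alice keeps a stack of entries and obeys Bob's orders. Bob tries to maintain a copy of her stack. He receives her moves through one tree code and the digests of her stack through another. The labels of the second code are transmitted only when he suspects an error.

\bigskip
\noindent\textbf{Algorithm 1: $m$ rounds with block length $r\ge r_0$.}
Each party has a \emph{base log}, and Alice's stack starts empty. We write $x_j$ and $y_j$ for the blocks completed by Alice and Bob in round $j$. Round $i$ takes $r+729$ steps.
\begin{enumerate}
\item \emph{Mirror.} Bob decodes his records of the two tree codes to get $\hat c_{<i}$ and $\hat d_{<i}$. He \emph{trusts} a round $j<i$ if he ordered $\push$ in it, and the two sequences of his guess in that round (step 2) are prefixes of $\hat c_{<i}$ and $\hat d_{<i}$. His \emph{mirror} lists his entries for the rounds of $J(\hat c_{<i})$ in order, cut off just before the first untrusted round.
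\item \emph{Labels.} Alice computes the first line below, and Bob the second:
\begin{align*}
d_i&=\textstyle\sum_{j\in J(c_{<i})}M_{i-j}x_j, & u_i&=\TC_a(d_1,\dots,d_i),\\
\hat d_i&=\textstyle\sum_{j\text{ in the mirror}}M_{i-j}y_j, & v_i&=\TC_a(\hat d_1,\dots,\hat d_i).
\end{align*}
Bob's \emph{guess} in this round is $(\hat c_{<i},\hat d_{\le i})$.
\item \emph{Test.} They run the label test with $u_i$ and $v_i$. Alice continues $\pi$ from her base log followed by her stack, and Bob from his base log followed by his mirror.
\item \emph{Order.} Bob sends one bit: $\push$ if nothing was cut off in step 1 and the test passed, and $\pop$ otherwise. Alice's move $c_i$ is the order she hears.
\item \emph{The next $r-720D$ steps.} If Alice heard $\push$, she completes the block and pushes her entry. Otherwise she pops and sends $u_i$. If Bob ordered $\push$, he completes the block, stores his entry, and records $v_i$ as the $i$-th label of $\TC_a$. Otherwise he listens for $u_i$ and records what he hears.
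\item \emph{Move.} Alice sends the $8$ bits $\TC_1(c_1,\dots,c_i)$, and Bob records what he hears.
\end{enumerate}
After round $m$, Bob performs step 1 once more to obtain his \emph{final mirror}.

\bigskip
Algorithm~2 chooses $m$ and $r$ from the time lost so far. Let $n=\Theta((\log L)/\gamma)$ be a power of two. We take it large enough that, with all error probabilities set to $L^{-5}$, seals of length $n$ can carry the messages below and the protocol of Theorem~\ref{thm:lcp} has at most $\alpha n$ bits. This is possible because logs have descriptions of length polynomial in $L$.

Let $K\ge3$ be a constant fixed in Lemma~\ref{lem:progress}. The frame length $W$ is the least power of two that is at least $\sqrt{2KLn}$. Until Section~\ref{sec:ualg} we assume $W\le L$.

Suppose a frame begins after $t\le2L$ steps, with $p\le t$ bits verified. Its \emph{lag} is $\lambda=W+t-p$. Let $m$ be the least power of two that is at least $\lambda W/(KL)$, and divide the frame into $R=W/m$ \emph{windows} of $m$ steps. Since $W\le\lambda\le3L$,
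\begin{equation}\label{eq:par}
2n\le m\le W,\qquad m\le\frac{2\lambda W}{KL},\qquad R\le\frac{KL}{\lambda}.
\end{equation}

\medskip
\noindent\textbf{Algorithm 2: frames.}
Alice keeps a log $A$ and a verified log $V$, and Bob keeps a log $B$. All start empty. Each frame has three parts. Whatever is unfinished when the frame ends is abandoned.
\begin{enumerate}
\item \emph{Handshake.} The parties take turns in \emph{slots} of $n$ steps, Bob first. Messages are sealed and tagged with their type. A party ignores any type that it is not waiting for.
\begin{enumerate}
\item Bob draws a new fingerprint of $B$. He repeats a \emph{report}, made of $|B|$ and this fingerprint, until he accepts a reply.
\item Alice sends noise until she accepts a report. If $A$ has an initial segment of the reported length that matches the fingerprint, that segment becomes $V$. In either case she sets $A\gets V$ and computes $m$ from $p=|V|$. She then repeats the \emph{reply} $p$ and waits for an acknowledgment.
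\item On accepting a reply $p$, Bob cuts $B$ down to $p$ bits, computes $m$, and repeats an \emph{acknowledgment}.
\end{enumerate}
\item \emph{Start signal.} After accepting an acknowledgment, Alice repeats her reply until the next window begins. In her slots of that window she sends only ones, and then she enters the body. Bob enters the body after the first window that begins after he accepted the reply and in which he hears fewer than $m/32$ zeros.
\item \emph{Body.} A party entering after $w$ windows sets $r=R-w-730$, and idles if $r<r_0$. Otherwise it runs Algorithm~1 with base log $A$ or $B$, which leaves exactly one window. There the parties compare the stack with the final mirror by Theorem~\ref{thm:lcp}. They toss the coins for this first, and protect the resulting deterministic protocol by Theorem~\ref{thm:sch}. Alice appends her whole stack to $A$. Bob appends to $B$ the initial entries of his final mirror that were found to be common.
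\end{enumerate}
A party that cannot carry out an instruction idles for the rest of the frame.

\section{Bounded $T$ - Analysis}\label{sec:bana}

We analyze up to $2L$ steps of Algorithm~2. A run of Algorithm~1 is \emph{joint} if the parties begin it at the same step, with the same $m$, $r$ and base log. There are three kinds of bad event.
\begin{itemize}
\item[] \emph{Seal failure.} The hypothesis of Lemma~\ref{lem:seal} holds in some slot, and its conclusion fails.
\item[] \emph{Fingerprint failure.} Bob's fingerprint of $B$ matches an initial segment of $A$ that has length $|B|$ and differs from $B$.
\item[] \emph{Comparison failure.} After a joint run, the coins for Theorem~\ref{thm:lcp} would give a wrong answer on a noiseless channel.
\end{itemize}
Their probabilities are bounded in Lemma~\ref{lem:progress}.

\subsection{Rounds}

Round $i$ of a joint run is \emph{risky} if $\hat c_{<i}=c_{<i}$, nothing is cut off the mirror, and $u_i\ne v_i$. It is a \emph{slip} if it is risky, contains no flip, and Bob orders $\push$.

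\begin{lemma}\label{lem:run}
Consider a joint run with $f$ flips and $z$ slips. It has at most $104(f+z)$ risky rounds. Alice's final stack and Bob's final mirror share at least their first $m-144(f+z)$ entries.
\end{lemma}

\begin{proof}
\emph{Irregular rounds.} Call round $i$ \emph{disturbed} if it contains a flip or $\hat c_{<i}\ne c_{<i}$. At most $f$ records of $\TC_1$ are wrong, so by Lemma~\ref{lem:tree} at most $5f$ rounds are disturbed.

In an undisturbed round that is not a slip, Bob records $u_i$: after $\pop$ he hears it, and after $\push$ it equals $v_i$. So at most $\beta=5f+z$ records of $\TC_a$ are wrong. Call round $i$ \emph{irregular} if it is disturbed, is a slip, or has $\hat d_{<i}\ne d_{<i}$. By Lemma~\ref{lem:tree}, at most $5\beta$ rounds are irregular.

\emph{Regular rounds.} Call round $j$ \emph{aligned} if Bob ordered $\push$, Alice heard $\push$, and Bob's guess was $(c_{<j},d_{\le j})$. In such a round the parties have transcripts of equal length and equal labels, so they follow the same schedule. The weight of $e_j=x_j+y_j$ is then at most the number of flips in the round. For other rounds put $e_j=0$.

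Call a round, and its entry, \emph{sound} if it is aligned and $e_j=0$. The two parties' entries for a sound round are identical. Call a round \emph{clean} if all entries on the stack at its start are sound, and \emph{dirty} otherwise.

In a regular round $i$, both of Bob's decodings are right. So he trusts a round on the stack exactly when it is aligned. There are three cases.
\begin{itemize}
\item The round is clean. Then the mirror equals the stack, $\hat d_i=d_i$, and the test passes. A sound entry is pushed.
\item Some round on the stack is not aligned. Then the mirror is cut, and Alice pops.
\item The round is dirty and all rounds on the stack are aligned. Then
\begin{equation}\label{eq:diff}
d_i+\hat d_i=\sum_{j\in J(c_{<i})}M_{i-j}e_j .
\end{equation}
If this is nonzero, the round is risky by Lemma~\ref{lem:tree}(1). It is not a slip, so Alice pops. If \eqref{eq:diff} is zero, we call the round a \emph{miss}.
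\end{itemize}
Call a round \emph{bad} if it is irregular or a miss, and let $b$ be the number of bad rounds. Let $h$ be the length of the longest initial segment of the stack consisting of sound entries, and $h'$ the number of entries above it. Only bad rounds increase $h'$, and each dirty round that is not bad decreases it by one. Hence
\begin{equation}\label{eq:dirty}
\text{at most $2b$ rounds are bad or dirty.}
\end{equation}
Moreover, $h-h'$ rises by one in each round that is not bad, and falls by at most one in a bad round. So $h\ge i-2b$ after $i$ rounds.

\emph{Misses.} Group the dirty rounds by the lowest unsound entry on the stack. If this entry comes from round $j$, its group is an interval $j+1,\dots,j+\ell$. The corresponding intervals $j,\dots,j+\ell-1$ are disjoint for different groups.

If round $j$ is not aligned, the group has no miss. Otherwise $e_j\ne0$, and the entries below $j$ contribute nothing to~\eqref{eq:diff}. If $e_j,\dots,e_{j+\ell-1}$ have total weight at most $\ell$, then Lemma~\ref{lem:digest}, with indices shifted by $j$, allows at most $\ell/4$ misses. If their weight exceeds $\ell$, there are fewer misses in the group than flips in rounds $j,\dots,j+\ell-1$.

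By~\eqref{eq:dirty}, there are therefore at most $f+b/2$ misses. Thus $b\le5\beta+f+b/2$, which gives $b\le52f+10z$. A regular clean round is not risky, so the first claim follows from~\eqref{eq:dirty}.

\emph{The final mirror.} We may assume $m>4\beta$, since the second claim is otherwise trivial. Both of Bob's final decodings are right in their first $m-4\beta$ symbols. After that many rounds, $h\ge m-4\beta-2b$. The remaining $4\beta$ moves, whether true or decoded, leave the lowest $m-8\beta-2b$ entries in place. These entries are sound, and Bob's guesses in their rounds are prefixes of his final decodings. So they begin both the stack and the final mirror. Finally, $8\beta+2b\le144(f+z)$.
\end{proof}

\begin{lemma}\label{lem:slips}
With probability at least $1-L^{-3}$, at the end of every frame the total number $Z$ of slips so far is at most $T+3\log L$.
\end{lemma}

\begin{proof}
Let $Q$ count the risky rounds so far. Whether a round is risky is determined at its start. By Lemma~\ref{lem:test}, a risky round is a slip with conditional probability at most $2^{-10}$. Hence $4^Z(1+3\cdot2^{-10})^{-Q}$ is a nonnegative supermartingale that starts at $1$. With probability at least $1-L^{-3}$ it never exceeds $L^3$, and then $2Z\le Q/200+3\log L$. At the end of a frame, Lemma~\ref{lem:run} gives $Q\le104(T+Z)$. So $2Z\le T+Z+3\log L$.
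\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:common}
If at some time $U\prefix A$ and $U\prefix B$, then $U$ spells a prefix of the true transcript. Moreover, at least $|U|$ steps so far had exactly one sender.
\end{lemma}

\begin{proof}
Alice produced each entry of $A$ by continuing $\pi$ from the entries before it. The same holds for Bob and $B$. Indeed, if round $j$ appears in a final mirror, then he ordered $\push$ in it, and the moves he guessed in it are a prefix of his final decoding. His mirror in round $j$ was therefore uncut, and consisted of exactly the entries that precede $j$ in the final mirror.

So every bit of $U$ is the one its sender would send after the preceding bits, which proves the first claim. For each entry of $U$, the parties used the same starting step, block length, label and preceding transcript. They thus followed the same schedule, and each bit of the block occupied its own step with one sender.
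\end{proof}

Number the frames from $0$. At the start of frame $i$, let $U_i=B$ if $B\prefix A$, and let $U_i=V$ otherwise.

\begin{lemma}\label{lem:inv}
Suppose no bad event occurs. Then $V\prefix A$ and $V\prefix B$ at all times. Throughout frame $i$, both $A$ and $B$ begin with $U_i$, and any party that enters the body has base log $U_i$ and has computed $m$ from $p=|U_i|$. Finally, $|U_i|\le|U_{i+1}|\le|U_i|+W$.
\end{lemma}

\begin{proof}
We use induction on the frames. Until Bob accepts a reply, all his slots carry his report. During this time Alice can accept only that report, and in particular no acknowledgment. So all her slots in this time carry noise or her reply. It follows that the report and the reply on which the parties act are both genuine.

If Alice accepts no report, no log changes. Otherwise she sets $A=V=U_i$. Bob's log begins with $U_i$, and if he accepts the reply he cuts it to $U_i$. After this the parties only append entries, and Alice appends at most $W$ bits. At the end of the frame $U_i=V\prefix U_{i+1}\prefix A$.
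\end{proof}

Acknowledgments and start signals may be forged once Bob has accepted the reply. The proof does not rely on them being genuine from then on.

\subsection{Cost}

Let $\lambda_i=W+iW-|U_i|$ be the lag of frame $i$. By Lemma~\ref{lem:inv}, in the absence of bad events,
\[
W=\lambda_0\le\lambda_i\le\lambda_{i+1}\le\lambda_i+W\le2\lambda_i .
\]

\begin{lemma}\label{lem:frame}
There is a constant $C_0\ge1$, independent of $K$, with the following property. Suppose no bad event occurs, frame $i$ has $f$ flips and $z$ slips, and $m,R$ are computed from $\lambda_i$. Then
\[
\lambda_{i+1}-\lambda_i\le C_0\bigl(m+R(f+z)+f/\gamma\bigr).
\]
\end{lemma}

\begin{proof}
The left side is at most $W=mR$. This suffices if $f\ge\alpha m$, so assume $f<\alpha m<m/32$.

A window in which Alice sends seals contains at least $m/16$ zeros from her, and her start signal contains none. Bob therefore enters the body exactly when she does.

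Group the slots into consecutive pairs. A pair with fewer than $\alpha\gamma n$ flips delivers the next of the three handshake messages. The handshake thus needs at most $3+f/(\alpha\gamma n)$ pairs, and the start signal ends at most $2m$ steps later. Unless the frame ends first, the parties enter the body together after $w$ windows, where
\[
wm\le5m+2f/(\alpha\gamma).
\]
If the frame ends first, or if $r<r_0$, then $W\le(735+r_0)m+2f/(\alpha\gamma)$ and we are done.

Otherwise the run is joint by Lemma~\ref{lem:inv}. Since $f<\alpha m$, the comparison in the last window gives the right answer. So the frame ends with $B\prefix A$, and Lemma~\ref{lem:run} gives $|U_{i+1}|-|U_i|\ge r(m-144(f+z))$. As $r=R-w-730$,
\[
\lambda_{i+1}-\lambda_i\le(w+730)m+144R(f+z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:progress}
Let $\Lambda=C_1\bigl(\sqrt{LT}+\sqrt{(L\log L)/\gamma}+T/\gamma\bigr)$ for a large constant $C_1$. With probability at least $1-L^{-2}$, the following holds for all $t\le2L$. After $t$ steps of Algorithm~2, the logs $A$ and $B$ have a common initial segment that spells at least $t-\Lambda$ bits.
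\end{lemma}

\begin{proof}
There are at most $2L$ occasions for each kind of bad event. Each has conditional probability at most $L^{-5}$, because the coins for fingerprints and comparisons are tossed after the strings are fixed. So with probability at least $1-6L^{-4}-L^{-3}\ge1-L^{-2}$, no bad event occurs and the conclusion of Lemma~\ref{lem:slips} holds. Assume this.

Let frame $i$ have $f_i$ flips and $z_i$ slips. Lemma~\ref{lem:frame} and~\eqref{eq:par} give
\[
\lambda_{i+1}^2-\lambda_i^2\le3\lambda_i(\lambda_{i+1}-\lambda_i)
\le\frac{6C_0W}{KL}\lambda_i^2+3C_0KL(f_i+z_i)+\frac{3C_0\lambda_if_i}{\gamma}.
\]
Sum over $i<I=\lfloor t/W\rfloor$. Since $IW\le2L$ and the lags do not decrease,
\[
\lambda_I^2\le W^2+\frac{12C_0}{K}\lambda_I^2+3C_0KL(2T+3\log L)+\frac{3C_0T}{\gamma}\lambda_I .
\]
Fix $K=24C_0$. Solving for $\lambda_I$ yields $\lambda_I=O(W+\sqrt{L(T+\log L)}+T/\gamma)$, which is at most $\Lambda$. By Lemma~\ref{lem:inv}, both logs begin with $U_I$, and $|U_I|=(I+1)W-\lambda_I\ge t-\Lambda$.
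\end{proof}

The analysis is unchanged if both parties suspend Algorithm~2 at fixed times and later resume it, with its clock stopped in between. The adversary already knows their states, and we have made no use of the values received in silent steps.

\section{Unbounded $T$ - Algorithm}\label{sec:ualg}

Algorithm~2 never decides that it is finished, and it may go wrong with probability $L^{-2}$. We address both points by checks of growing length. They take place at times fixed in advance, so they remain valid even if Algorithm~2 has lost synchronization.

\subsection{Helper Functions}

Let $E_0=\lceil C_2k/\gamma\rceil$ and $E_j=2^jE_0$. Iteration $j\ge0$ uses seals of length $E_j$, and fingerprints of $L$-bit strings with error probability $2^{-k-j-3}$. These fingerprints have $O(k+j)$ bits. For a large constant $C_2$, they fit into the seals, and each seal fails with probability at most $2^{-k-j-3}$.

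A party \emph{repairs} a string as follows. It cuts or pads the string to $L$ bits. Then, from left to right, it overwrites each of its own bits with the bit it would send in $\pi$ after the preceding ones. Repair leaves the true transcript unchanged. If a string repaired by Alice equals one repaired by Bob, it is the true transcript.

\subsection{Algorithm}

\noindent\textbf{Algorithm 3: interactive communication.}
Run Algorithm~2 for $L$ steps. (If $W>L$, replace Algorithm~2 throughout by idling with empty logs.) Then run iterations $j=0,1,\dots$, each made of three parts of $E_j$ steps.
\begin{enumerate}
\item \emph{Work.} If $2E_j\le L$, resume Algorithm~2; the parties' \emph{drafts} are the strings spelled by $A$ and $B$. If $\alpha E_j\ge L$, simulate $\pi$ from the beginning by Theorem~\ref{thm:sch}; the drafts are the results. Otherwise idle, with empty drafts. Each party repairs its draft to obtain its \emph{candidate}.
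\item \emph{Query.} Alice seals a new fingerprint of her candidate. If Bob has already \emph{committed} to a string and the word he receives is quiet, he outputs that string and terminates. If he has not committed, and he accepts a fingerprint matching his candidate, he commits to that candidate for good.
\item \emph{Answer.} If Bob has committed, he seals a new fingerprint of his committed string. Otherwise he sends noise. If Alice accepts a fingerprint matching her candidate, she outputs the candidate and terminates.
\end{enumerate}
Bob keeps taking part in the work after he commits. Since $E_0+\dots+E_j<2E_j$, Algorithm~2 runs for at most $2L$ steps in all.

\section{Unbounded $T$ - Analysis}\label{sec:uana}

Let $\mathcal G$ be the event that no seal or fingerprint fails in a query or answer at which both parties are present. Iteration $j$ has at most four of these, so
\[
\Pr(\mathcal G)\ge1-\sum_{j\ge0}4\cdot2^{-k-j-3}=1-2^{-k}.
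\]

\subsection{Correctness and Termination}

\begin{lemma}\label{lem:safe}
On $\mathcal G$, Bob does not terminate before Alice, Alice terminates only after Bob has committed, and every output is correct.
\end{lemma}

\begin{proof}
While Alice is present no query is quiet, so Bob stays. If he commits during this time, his candidate equals hers and is thus the true transcript. Until he commits, his answers are noise and Alice accepts nothing. When she terminates, her candidate equals his committed string. Nothing that Bob receives later can change that string.
\end{proof}

\begin{lemma}\label{lem:finish}
Suppose $\mathcal G$ holds and $E_j>T/(\alpha\gamma)$. Suppose also that either Alice terminates before iteration $j$, or both drafts in iteration $j$ begin with the true transcript. Then both parties terminate within $L+12E_j$ steps.
\end{lemma}

\begin{proof}
We have $T<\gamma E_j/40$. If Alice is present in iteration $j$, then the query and the answer are accepted and match, so she terminates. The query of iteration $j+1$ is therefore silent. Each alternation in it costs a flip, so it is quiet, and Bob terminates if he has not already done so. Iterations $0,\dots,j+1$ take fewer than $12E_j$ steps.
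\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\mathcal G$, so that all outputs are correct. Take the least $j$ with $\alpha E_j\ge L$ and $E_j>T/(\alpha\gamma)$. If Alice is present in iteration $j$, both drafts are right by Theorem~\ref{thm:sch}. Lemma~\ref{lem:finish} bounds the number of steps by $O(L+(T+k)/\gamma)$. At most two bits are sent per step, which proves (1).

For (2), put $\Delta=\Lambda+T/(\alpha\gamma)+E_0$. This has the order of the overhead in~\eqref{eq:main}. Take the least $j$ with $E_j>\Delta$, so that $E_j\le2\Delta$. If $W>L$ or $2E_j>L$, then $L=O(\Delta)$, and (1) already gives cost $O(\Delta)$.

Otherwise, assume also the conclusion of Lemma~\ref{lem:progress}, for as long as both parties are present. If Alice reaches iteration $j$, then by the end of its work Algorithm~2 has run for at least $L+\Lambda$ steps. By Lemma~\ref{lem:common}, both drafts begin with the true transcript. So the execution takes at most $L+24\Delta$ steps.

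Lemmas~\ref{lem:progress} and~\ref{lem:common}, applied at $t=L$, show that at least $L-\Lambda$ steps had only one sender. The number of bits sent is therefore at most $2(L+24\Delta)-(L-\Lambda)\le L+49\Delta$. This proves (2).

Finally, let $T$ be a fixed bound on the number of flips. Successful executions that exceed~\eqref{eq:main} have probability at most $2^{-k}+L^{-2}\le2/L$, and each costs $O(L+(T+k)/\gamma)$. Success has probability at least $3/4$. So these executions add $O((T+k)/\gamma)$ to the conditional expectation.
\end{proof}

\section{Some Additional Remarks}\label{sec:remarks}

\subsection*{A Lower Bound}

We make the man-in-the-middle argument of~\cite{DHMSY} quantitative. An impostor looks exactly like an honest Alice behind noise of rate $\gamma/2$, so Bob cannot stop while such noise lasts.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let Alice's input $x$ be uniform, and put $s=L-3$. The \emph{passive} adversary makes no flips and delivers $0$ in silent steps. We define two more adversaries, which are passive for $s$ steps and then act for $\ell$ steps.

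The \emph{jammer} adds to the bit of each step $t$, taken as $0$ if the step is silent, an independent bit $\eta_t$ with $\Pr(\eta_t=1)=\gamma/2$. It pays at most $2\sum_t\eta_t$ flips, which is at most $\gamma\ell$ in expectation.

The \emph{impostor} looks at Bob's view after $s$ steps, which consists of his coins and at most $s$ received bits. It samples an input $x'$ and a state for Alice from their conditional distribution given that view. Any guess of $x$ from this view is right with probability at most $2^{s-L}$, so $\Pr(x'=x)\le1/8$. The impostor then runs a copy of Alice from the sampled state.

When Bob listens, let $b$ be the bit sent by the copy, or $0$ if she sends nothing. If the real Alice sends in an exposed step, the impostor delivers $b$. If she sends in a hidden step, it flips with probability $1/2$. If she does not send, it delivers $b$ with probability $1-\gamma/2$ and the opposite bit otherwise. Whether or not she sends, Bob thus receives $b+\eta_t$, where $\Pr(\eta_t=1)=\gamma/2$ independently of the past and of the parties' coins. When Bob does not listen, the impostor draws $\eta_t$ itself. After each step it gives the copy what she would have heard under the jammer with this $\eta_t$.

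The copy and Bob therefore have the same joint distribution as Alice and Bob under the jammer. Let $P_{\rm jam}$ and $P_{\rm pas}$ be the probabilities that Bob terminates correctly within $s+\ell$ steps, under the jammer and the passive adversary. Under the impostor, an output $x'\ne x$ is wrong. Hence
\[
P_{\rm jam}-\tfrac18\le2^{-k},\qquad(1-\gamma/2)^\ell\bigl(P_{\rm pas}-\tfrac18\bigr)\le2^{-k},
\]
where the second inequality comes from the event that all $\eta_t$ vanish.

First take $\ell=\lfloor(T+1)/(8\gamma)\rfloor$, and stop the jammer once it has made $T$ flips. By Markov's inequality, this changes the execution with probability at most $1/8$. Counting wrong outputs too, Bob terminates within $s+\ell$ steps with probability at most $1/4+2^{1-k}\le1/2$.

Next take $\ell=\lfloor(k-3)/\gamma\rfloor\ge5$. Since $1-\gamma/2\ge2^{-\gamma}$, we get $P_{\rm pas}\le1/4$. So even with no flips, Bob terminates within $s+\ell$ steps with probability at most $1/2$.

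For the larger of the two values of $\ell$, we have $s+\ell=L+\Omega((T+k)/\gamma)$. By averaging, the bound holds for some fixed input.
\end{proof}

For $\gamma=0$ the argument applies to every $\ell$, and recovers the impossibility result of~\cite{DHMSY}.

\subsection*{Other Imperfect Views}

Suppose that, when the bit $b$ is sent, the adversary observes an independent sample from a distribution $P_b$ before it acts. Let $1-\gamma$ be the total variation distance between $P_0$ and $P_1$. Then $P_b=\gamma P+(1-\gamma)P_b'$ for some distributions $P,P_0',P_1'$. Our adversary can produce this observation by sampling from $P$ in hidden steps and from $P_b'$ in exposed ones. So Theorem~\ref{thm:main} covers every memoryless observation that does not identify the current bit with certainty.

\subsection*{Communication Rate Comparison}

Fix $\epsilon$ and $\gamma$, and let $L\to\infty$ with $T\le\epsilon L$ and $k=o(L)$. The rate given by~\eqref{eq:main} is $1-O(\sqrt\epsilon+\epsilon/\gamma)$. When $\gamma\ge\sqrt\epsilon$, this is $1-O(\sqrt\epsilon)$. Haeupler~\cite{Hae} conjectured that this rate is optimal even for oblivious noise of known rate. Under that conjecture, for $\gamma\ge\sqrt\epsilon$, the unknown noise rate and the adaptive adversary together cost only a constant factor in the overhead.

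\subsection*{A Note on the Speaking Order}

Only Algorithm~1 uses the fact that the speaking order is known in advance. Without it, we still obtain the bound~\eqref{eq:old} for every constant $\gamma$.

\begin{theorem}
If the sender of each bit of $\pi$ may depend on the preceding bits, then Theorem~\ref{thm:main} holds, for a modified algorithm, with $\sqrt{LT\log L}$ in place of $\sqrt{LT}$.
\end{theorem}

\begin{proof}
We replace Algorithm~1 by a simple rewinding scheme in the style of Brakerski and Kalai~\cite{BK}. Let $F=\Theta(\log L)$ be a large enough power of two, and take $n\ge F$. Run $m/F$ rounds of $F(r+729)$ steps. Both parties keep stacks, with no labels in the entries, and Bob's stack serves as his final mirror.

Each round opens with an unprotected exchange of stack heights and of new fingerprints of the stacks, with error probability $L^{-5}$. A party that sees agreement simulates a block of $Fr$ bits and pushes it. Otherwise it pops if its stack is at least as tall as the height it heard. Except with probability $4L^{-4}\le L^{-3}$, no fingerprint fails in a flip-free round of a joint run. This event replaces that of Lemma~\ref{lem:slips}.

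Let $h$ be the number of common initial entries and $H$ the larger height. Then $2h-H$ rises by at least one in a flip-free round, and falls by at most three in any round. A joint run with $f$ flips thus ends with $h\ge m/F-4f$. Lemmas~\ref{lem:common} and~\ref{lem:inv} remain true, and Lemma~\ref{lem:frame} holds with $RFf$ in place of $R(f+z)$. The summation in Lemma~\ref{lem:progress} then gives $\sqrt{LFT}$ in place of $\sqrt{LT}$, and Section~\ref{sec:uana} is unchanged.
\end{proof}

\section{Conclusion}\label{sec:conc}

Interactive communication with unknown noise does not need a private channel. It is enough that the adversary is sometimes unsure of the bit currently in transit. If this happens with probability $\gamma$, the optimal number of steps is $\Theta(L+(T+k)/\gamma)$, and the term $\sqrt{LT}$ in our overhead does not depend on $\gamma$.

We leave three questions. Can the term $\sqrt{(L\log L)/\gamma}$ be reduced? Is the extra factor $\sqrt{\log L}$ needed when the speaking order depends on the transcript? And can the bounds of Theorem~\ref{thm:main} be reached with polynomial-time encoding and decoding?

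\end{document}
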